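\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ord}{ord}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}^{\mathrm{par}}_{\infty}}

\begin{document}

\title{A short proof of the extended Rohrlich-Jensen formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In \cite{CJS21} Cogdell, Jorgenson and Smajlovi\'c extended the Rohrlich-Jensen formula to every cofinite Fuchsian group with one cusp. Their main theorem identifies the regularized inner product of a Niebur-Poincar\'e series and the Green's function, both taken at $s=1$, with the $s$-derivative of the Niebur-Poincar\'e series. We give a short proof. We cut off the pole of the Niebur-Poincar\'e series, apply the resolvent to the bounded function which remains, and expand at $s=1$. No boundary terms occur, and the argument uses one Fourier coefficient of the resolvent kernel and one convexity inequality. We also correct a sign and a variable in the displayed statement of the theorem.
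\end{abstract}

\section{Introduction and statement of results}

\subsection{The formulas of Jensen and Rohrlich}

If $f$ is meromorphic on the closed unit disc and $f(0)=1$, then Jensen's formula reads
$$
\frac{1}{2\pi}\int_0^{2\pi}\log|f(e^{i\theta})|\,d\theta=-\sum_{0<|a|<1}\ord_a(f)\log|a|.
$$
Rohrlich \cite{Ro84} found a counterpart for $\PSL(2,\Z)$. Let $f$ be a meromorphic modular function with value $1$ at the cusp, let $\F$ be a fundamental domain, and let $\ord(w)$ be the order of the stabilizer of $w$. Then
\begin{equation}\label{Rohrlich}
\frac{1}{2\pi}\int_{\F}\log|f|\,d\mu=-\sum_{w\in\F}\frac{\ord_w(f)}{\ord(w)}P(w),
\qquad P(w)=\log\bigl(\Im(w)|\eta(w)|^4\bigr),
\end{equation}
where $d\mu$ is hyperbolic area and $\eta$ is Dedekind's function.

\subsection{Extensions of Rohrlich's formula}

Bringmann and Kane \cite{BK20} regarded \eqref{Rohrlich} as an inner product with the constant $1$, and replaced that constant by the Hecke translates $j_n$ of $j-744$. Their proof constructs weight two biharmonic Maass forms and determines their local expansions. A version of \eqref{Rohrlich} for hyperbolic three-space is given in \cite{HIvPT19}.

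Cogdell, Jorgenson and Smajlovi\'c \cite{CJS21} passed to arbitrary cofinite groups with one cusp. There a Niebur-Poincar\'e series takes the place of $j_n$, and the Green's function takes the place of $\log|f|$. They apply Green's theorem on a truncated fundamental domain and insert the full Fourier expansions of both factors. This produces three boundary terms, one of them an infinite series. These are controlled by Bessel recurrences, estimates for the exponential integral, a growth bound for the $s$-derivative of the Niebur-Poincar\'e series, and bounds for sums of Kloosterman sums.

Later, Jeon, Kang, Kim and Matsusaka \cite{JKKM24} derived many formulas of Rohrlich type for $\Gamma_0(N)$ from one application of Stokes' theorem. In each case one supplies an auxiliary weight two form, obtained from Maass-Poincar\'e series, and evaluates two boundary limits at each cusp. Bringmann, Jorgenson and Smajlovi\'c \cite{BJS25} use regularized inner products of the same kind, on groups with several cusps, to study generating functions of Niebur-Poincar\'e series.

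\subsection{The main result}

Let $\Gamma$ be a cofinite Fuchsian group with one cusp, placed at $\infty$ and of width one. Let $F_{-n}(z,s)$, $G_s(z,w)$ and $\E(z,s)$ be its Niebur-Poincar\'e series, resolvent kernel and Eisenstein series. We normalize them as in \cite{CJS21}, and the definitions are recalled below. The poles of the last two at $s=1$ cancel, so that
\begin{equation}\label{def g}
g_w(z):=\lim_{s\to1}\bigl(G_s(z,w)+\E(w,s)\bigr),\qquad z\notin\Gamma w,
\end{equation}
is a well defined real function. With $\F(Y)$ denoting the part of $\F$ below height $Y$, set
$$
\langle f_1,f_2\rangle:=\lim_{Y\to\infty}\int_{\F(Y)}f_1\overline{f_2}\,d\mu .
$$
We will prove the main theorem of \cite{CJS21}.

\begin{theorem}\label{thm:main}
For every integer $n\geq1$ and every $w\in\HH$, elliptic fixed points included, the regularized inner product of $F_{-n}(\cdot,1)$ and $g_w$ exists, and
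\begin{equation}\label{main}
\langle F_{-n}(\cdot,1),g_w\rangle=\frac{\partial}{\partial s}F_{-n}(w,s)\Big|_{s=1}.
\end{equation}
\end{theorem}

Formula \eqref{main} is the identity reached in the last display of the proof in \cite[Section 5.1]{CJS21}. The display in the statement of \cite[Theorem 1]{CJS21} differs from it in two places: it has a minus sign on the right, and it has $\E(\cdot,s)$ in place of $\E(w,s)$. Both must be corrected. We show in section \ref{sec:example} that the formula with the minus sign is false, and that with $\E(\cdot,s)$ the integral diverges already for $\PSL(2,\Z)$.

The extended Rohrlich-Jensen formula \cite[Corollary 1]{CJS21} follows, with the same correction of sign.

\begin{corollary}\label{cor}
Let $f$ be a meromorphic modular form of weight $2k$ for $\Gamma$ with value $1$ at the cusp, and put $\Vert f\Vert(z)=\Im(z)^k|f(z)|$. Then
$$
\langle F_{-n}(\cdot,1),\log\Vert f\Vert\rangle
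=2\pi\sum_{w\in\F}\frac{\ord_w(f)}{\ord(w)}\,\frac{\partial}{\partial s}F_{-n}(w,s)\Big|_{s=1}.
$$
\end{corollary}

\subsection{The method}

We truncate the function rather than the domain. The harmonic function $F_{-n}(\cdot,1)$ has a single unbounded term at the cusp. Removing that term smoothly above height $Y$ leaves a bounded function $\Phi_Y$, whose Laplacian is a compactly supported multiple of one Fourier mode. The statement that the resolvent inverts $\Delta+s(s-1)$ on $\Phi_Y$ then becomes the exact identity
$$
s(s-1)\int_{\F}G_s(z,w)\Phi_Y(z)\,d\mu(z)=A_Y(s)F_{-n}(w,s)-F_{-n}(w,1),
$$
where $A_Y(1)=1$ and $A_Y'(1)=O(1/Y)$. Theorem \ref{thm:main} is the first order term at $s=1$.

Thus there is no auxiliary form to construct, no boundary integral to evaluate and no infinite series to estimate. The growth of $F_{-n}(z,s)$ in $z$ is needed only at $s=1$, and its $s$-derivative occurs only at the point $w$.

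The tools are classical. Cutting off a growing term and applying the resolvent is a standard device of scattering theory, used for Eisenstein series by Colin de Verdi\`ere \cite{CdV81}. The appearance of Niebur-Poincar\'e series as Fourier coefficients of the resolvent goes back to \cite{Ne73}, \cite{Ni73} and \cite{Fa77}. No result proved in \cite{CJS21} is used.

\subsection{Outline of the paper}

Section 2 fixes notation. Section 3 states the classical facts we need about the two Poincar\'e series and draws two short consequences. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in section 4. Section 5 treats the modular group and justifies the two corrections.

\section{Background material}

\subsection{Basic notation}

For $z=x+iy$ in the upper half-plane $\HH$ we write $e(x)=e^{2\pi ix}$, $q_z=e(z)$ and
$$
d\mu=\frac{dx\,dy}{y^2},\qquad
\Delta=-y^2\Bigl(\frac{\partial^2}{\partial x^2}+\frac{\partial^2}{\partial y^2}\Bigr).
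$$
Let $M=\Gamma\backslash\HH$ and let $V$ be its area. A (smooth) function on $M$ means a (smooth) $\Gamma$-invariant function on $\HH$. The stabilizer $\Gamma_\infty$ of the cusp is generated by $z\mapsto z+1$. For $Y>1$ the strip $\F_\infty(Y)=\{0<x\leq1,\ y\geq Y\}$ embeds in $M$. We take $\F$ to be a Ford domain containing these strips, so that $\F(Y)=\F\setminus\F_\infty(Y)$ is relatively compact.

From now on $n\geq1$ and $w\in\HH$ are fixed, and
$$
Y_0=\max\bigl\{1,\ \max_{\gamma\in\Gamma}\Im(\gamma w)\bigr\}.
$$

\subsection{The Laplacian and the Eisenstein series}\label{sec:spectrum}

The operator $\Delta$, with domain $\{u\in L^2(M):\Delta u\in L^2(M)\}$, is self-adjoint and non-negative. Its kernel consists of the constants, and $0$ is an isolated point of its spectrum; see \cite[Chapters 4 and 7]{Iw02}. Put $R_s=(\Delta+s(s-1))^{-1}$. By the spectral theorem, for each $u\in L^2(M)$ the $L^2$-valued function
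\begin{equation}\label{gap}
s\longmapsto R_su-\frac{1}{Vs(s-1)}\int_{\F}u\,d\mu
\end{equation}
is holomorphic at $s=1$.

The series $\E(w,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Im(\gamma w)^s$ continues meromorphically from $\Re(s)>1$. It has a simple pole at $s=1$ with residue $1/V$; see \cite[Chapter 6]{Iw02}.

\section{Two Poincar\'e series}

\subsection{The Niebur-Poincar\'e series}\label{sec:Niebur}

Let $I_\nu$ and $K_\nu$ be the modified Bessel functions. For $\Re(s)>1$ one defines
$$
F_{-n}(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
e\bigl(-n\Re(\gamma z)\bigr)\Im(\gamma z)^{1/2}I_{s-1/2}\bigl(2\pi n\Im(\gamma z)\bigr).
$$
We use the following from \cite[Theorems 5 and 6]{Ni73}. For each $z$, the series continues holomorphically to $s=1$. The function $F:=F_{-n}(\cdot,1)$ is harmonic on $M$, and
\begin{equation}\label{pole}
F-p\ \text{ is bounded for } y\geq1,\qquad\text{where}\quad p(z):=\frac{q_z^{-n}}{2\pi\sqrt n}.
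\end{equation}
Section \ref{sec:remark} shows that these facts can also be recovered from our argument.

\subsection{The resolvent kernel}

Let $d$ be hyperbolic distance and $Q_\nu$ the Legendre function of the second kind. For $s>1$ and $z\notin\Gamma w$ put
$$
G_s(z,w)=-\frac{1}{2\pi}\sum_{\gamma\in\Gamma}Q_{s-1}\bigl(\cosh d(\gamma z,w)\bigr).
$$
The sign is that of \cite{He83} and \cite{CJS21}, and is opposite to that of \cite{Iw02}. This function continues meromorphically in $s$, with a simple pole of residue $-1/V$ at $s=1$, which is why the limit \eqref{def g} exists. We need two standard properties, both only for real $s>1$.

First, $G_s(\cdot,w)\in L^2(M)$, and $-G_s$ is the kernel of $R_s$. In particular, if $\phi$ is smooth on $M$ and $\phi$ and $\Delta\phi$ are bounded, then
\begin{equation}\label{resolvent}
\int_{\F}G_s(z,w)\,\bigl(\Delta+s(s-1)\bigr)\phi(z)\,d\mu(z)=-\phi(w);
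\end{equation}
see \cite[Section 1.9 and Chapter 5]{Iw02}.

Second, by \cite[Theorem 5.3]{Iw02}, for $y>Y_0$ we have
$$
\int_0^1G_s(x+iy,w)e(-nx)\,dx=-\sqrt y\,K_{s-1/2}(2\pi ny)\,F_{-n}(w,s).
$$
Since $\sqrt y\,K_{1/2}(2\pi ny)=e^{-2\pi ny}/(2\sqrt n)$, this can be written as
\begin{equation}\label{coefficient}
\int_0^1G_s(z,w)p(z)\,dx=-\frac{\rho_s(y)}{4\pi n}F_{-n}(w,s),
\qquad\text{where}\quad \rho_s(y):=\frac{K_{s-1/2}(2\pi ny)}{K_{1/2}(2\pi ny)}.
\end{equation}
Note that $\rho_1=1$. The next lemma is our only estimate for a special function.

\begin{lemma}\label{lem:rho}
For all $y>0$ we have $\displaystyle 0\leq\frac{\partial}{\partial s}\rho_s(y)\Big|_{s=1}\leq\frac{1}{2\pi ny}$.
\end{lemma}

\begin{proof}
The function $K_\nu(X)=\int_0^\infty e^{-X\cosh t}\cosh(\nu t)\,dt$ is increasing and convex in $\nu\geq0$. So the derivative lies between $0$ and $\rho_2(y)-\rho_1(y)$. This difference is $1/(2\pi ny)$, because $K_{3/2}(X)=(1+1/X)K_{1/2}(X)$.
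\end{proof}

We also record the familiar fact that the Laurent expansion of $G_s(\cdot,w)$ at $s=1$ is valid in $L^2$.

\begin{lemma}\label{lem:L2}
The $L^2(M)$-valued function $G_s(\cdot,w)+1/(Vs(s-1))$ extends holomorphically to $s=1$. Hence, as $s\downarrow1$,
$$
s(s-1)G_s(\cdot,w)\to-\frac1V\qquad\text{and}\qquad G_s(\cdot,w)+\E(w,s)\to g_w
$$
in $L^2(M)$, and therefore in $L^1(M)$.
\end{lemma}

\begin{proof}
Let $u=G_2(\cdot,w)$. By \eqref{resolvent}, the operator $\Delta+s(s-1)$ sends $G_s(\cdot,w)-u$ to $(2-s(s-1))u$ in the sense of distributions. Thus
$$
G_s(\cdot,w)=u+\bigl(2-s(s-1)\bigr)R_su .
$$
Taking $\phi=1$ in \eqref{resolvent} gives $\int_{\F}u\,d\mu=-1/2$, so the first claim follows from \eqref{gap}. Since $\E(w,s)-1/(Vs(s-1))$ is holomorphic at $s=1$, both limits exist in $L^2(M)$. The second agrees almost everywhere with the pointwise limit \eqref{def g}.
\end{proof}

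\section{Proofs of main results}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\emph{Step 1: cut off the pole and apply the resolvent.}
Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The function $a:=\chi'+\chi''/(4\pi n)$ is supported in $[0,1]$ and has integral $1$. For $Y>Y_0$ define
$$
\Phi_Y(z)=
\begin{cases}
F(z), & z\in\F(Y),\\
F(z)-\chi(y-Y)p(z), & z\in\F_\infty(Y).
\end{cases}
$$
This is a smooth function on $M$. It is bounded by \eqref{pole}, and $\Phi_Y(w)=F(w)$. Both $F$ and $p$ are harmonic and $\partial p/\partial y=2\pi np$. Therefore $\Delta\Phi_Y$ vanishes on $\F(Y)$, while
$$
\Delta\Phi_Y(z)=4\pi n\,y^2a(y-Y)p(z)\qquad\text{on }\F_\infty(Y).
$$
Integrating first in $x$ and using \eqref{coefficient}, we get for $s>1$ that
$$
\int_{\F}G_s(z,w)\Delta\Phi_Y(z)\,d\mu(z)=-A_Y(s)F_{-n}(w,s),
\qquad A_Y(s):=\int_0^1a(t)\rho_s(Y+t)\,dt .
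$$
So \eqref{resolvent} with $\phi=\Phi_Y$ says that
\begin{equation}\label{key}
s(s-1)\int_{\F}G_s(z,w)\Phi_Y(z)\,d\mu(z)=A_Y(s)F_{-n}(w,s)-F(w).
\end{equation}
The function $A_Y$ is entire, $A_Y(1)=1$, and $A_Y'(1)=O(1/Y)$ by Lemma \ref{lem:rho}.

\medskip\noindent
\emph{Step 2: let $s\downarrow1$.}
The right side of \eqref{key} tends to $0$. As $\Phi_Y$ is bounded, the first limit in Lemma \ref{lem:L2} gives
\begin{equation}\label{mean}
\int_{\F}\Phi_Y\,d\mu=0 .
\end{equation}
We may therefore add to $G_s(z,w)$ in \eqref{key} the quantity $\E(w,s)$, which does not depend on $z$. Now divide by $s(s-1)$ and use the second limit in Lemma \ref{lem:L2}. The result is
\begin{equation}\label{first order}
\int_{\F}\Phi_Y\,g_w\,d\mu=\frac{\partial}{\partial s}F_{-n}(w,s)\Big|_{s=1}+A_Y'(1)F(w).
\end{equation}
Since $\int_0^1p(z)\,dx=0$, we may add $\E(w,s)$ to $G_s(z,w)$ in \eqref{coefficient} as well. Lemma \ref{lem:L2} then gives
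\begin{equation}\label{coefficient at 1}
\int_0^1g_w(z)p(z)\,dx=-\frac{F(w)}{4\pi n}\qquad\text{for almost all } y>Y_0 .
\end{equation}

\medskip\noindent
\emph{Step 3: let $Y\to\infty$.}
On $\F_\infty(Y)$ write $\Phi_Y=(F-p)+(1-\chi(y-Y))p$. By \eqref{coefficient at 1},
\begin{equation}\label{tail}
\int_{\F}\Phi_Y\,g_w\,d\mu-\int_{\F(Y)}F\,g_w\,d\mu
=\int_{\F_\infty(Y)}(F-p)\,g_w\,d\mu-\frac{F(w)}{4\pi n}\int_Y^{Y+1}\bigl(1-\chi(y-Y)\bigr)\frac{dy}{y^2}.
\end{equation}
The first term on the right tends to $0$, because $F-p$ is bounded and $g_w\in L^1(M)$. The second is $O(Y^{-2})$. Since $A_Y'(1)\to0$, formulas \eqref{first order} and \eqref{tail} show that
$$
\lim_{Y\to\infty}\int_{\F(Y)}F\,g_w\,d\mu=\frac{\partial}{\partial s}F_{-n}(w,s)\Big|_{s=1}.
$$
As $g_w$ is real, this is \eqref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}

By \eqref{mean} and $\int_0^1p(z)\,dx=0$, we have $\int_{\F(Y)}F\,d\mu=-\int_{\F_\infty(Y)}(F-p)\,d\mu$. Letting $Y\to\infty$ gives $\langle F,1\rangle=0$. Put $m_w=\ord_w(f)/\ord(w)$. In view of Theorem \ref{thm:main}, it suffices to show that
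$$
h:=\log\Vert f\Vert-2\pi\sum_{w\in\F}m_w\,g_w
$$
is constant.

Take $\phi$ in \eqref{resolvent} with compact support on $M$, so that $\int_{\F}\Delta\phi\,d\mu=0$, and let $s\downarrow1$. Lemma \ref{lem:L2} gives $\Delta g_w=1/V-\delta_w$ as distributions on $M$, where $\delta_w(\phi)=\phi(w)$. On the other hand, $\Delta\log\Vert f\Vert=k-2\pi\sum m_w\delta_w$. The valence formula $2\pi\sum m_w=kV$ now shows that $\Delta h=0$. Finally, $h\in L^2(M)$, since $g_w\in L^2(M)$ and $\log\Vert f\Vert=k\log y+o(1)$ at the cusp. So $h$ is constant by section \ref{sec:spectrum}. \qed

\subsection{A remark on Niebur's theorem}\label{sec:remark}

The facts quoted in section \ref{sec:Niebur} are often read off from a Fourier expansion involving Kloosterman sums. That expansion is not needed even for this purpose. On the compact Riemann surface $M\cup\{\infty\}$ there is a function $H$, harmonic away from $\infty$, such that $H-p$ is harmonic at $\infty$ in the coordinate $q_z$; see \cite[Section II.4]{FK92}. Step 1 applies verbatim with $H$ in place of $F$, and gives
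$$
A_Y(s)F_{-n}(w,s)=H(w)+s(s-1)\int_{\F}G_s(z,w)\Phi_Y(z)\,d\mu(z)\qquad(s>1).
$$
By Lemma \ref{lem:L2} and $A_Y(1)=1$, this continues $F_{-n}(w,s)$ holomorphically to $s=1$, with value $H(w)-V^{-1}\int_{\F}\Phi_Y\,d\mu$. The last integral does not depend on $Y$, because $\int_0^1p(z)\,dx=0$. Hence $F-H$ is constant, so $F$ is harmonic and satisfies \eqref{pole}.

\section{An example: the full modular group}\label{sec:example}

Let $\Gamma=\PSL(2,\Z)$, and let $j_n$ be the modular function, holomorphic on $\HH$, with expansion $q_z^{-n}+O(q_z)$. Then
$$
2\pi\sqrt n\,F_{-n}(\cdot,1)=j_n+24\sigma(n),
$$
where $\sigma(n)$ is the sum of the divisors of $n$; see \cite{Ni73}.

\subsection{The sign}

Differentiating $\Delta F_{-n}(\cdot,s)=s(1-s)F_{-n}(\cdot,s)$ at $s=1$ shows that the right side of \eqref{main}, as a function of $w$, has Laplacian $-F$. It is therefore not identically zero, and Theorem \ref{thm:main} rules out the formula with the opposite sign. This argument applies to every $\Gamma$.

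The sign can also be checked against \cite{BK20}. For $f$ of weight zero, Corollary \ref{cor} and \eqref{Rohrlich} give
$$
\langle j_n,\log|f|\rangle=-2\pi\sum_{w\in\F}\frac{\ord_w(f)}{\ord(w)}U_n(w),
\qquad
U_n(w):=-2\pi\sqrt n\,\frac{\partial}{\partial s}F_{-n}(w,s)\Big|_{s=1}-24\sigma(n)P(w).
$$
Since $\Delta P=1$, we have $\Delta U_n=j_n$. Up to an additive constant, $U_n$ is the sesquiharmonic form constructed in \cite[Section 3]{BK20}, and we recover \cite[Theorem 1.2]{BK20}.

\subsection{The variable in the Eisenstein series}

Let $\widetilde g_w(z)=\lim_{s\to1}\bigl(G_s(z,w)+\E(z,s)\bigr)$. By Kronecker's limit formula,
$$
\widetilde g_w(z)-g_w(z)=\frac3\pi\bigl(P(w)-P(z)\bigr)=y-\frac3\pi\log y+\frac3\pi P(w)+O(e^{-2\pi y}).
$$
Take $n=1$, so that $2\pi F=q_z^{-1}+24+O(q_z)$. Then
$$
\int_0^1F(z)\bigl(\widetilde g_w(z)-g_w(z)\bigr)\,dx=\frac{12}{\pi}\,y+O(\log y)\qquad\text{as } y\to\infty .
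$$
Integrating against $dy/y^2$ and using Theorem \ref{thm:main}, we find that
$$
\int_{\F(Y)}F\,\widetilde g_w\,d\mu=\frac{12}{\pi}\log Y+O(1).
$$
Thus $\langle F,\widetilde g_w\rangle$ does not exist, and the Eisenstein series in the theorem must be evaluated at $w$, as in \eqref{def g}.

\end{document}
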